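\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\mM}{\mathcal{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Br{Br}
\DeclareMathOperator\HH{H}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\GL{GL}

\begin{document}

\title{Tame admissibility of solvable groups via Kummer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Neftin determines, for each number field $K$, the finite solvable
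groups that are Galois groups of tamely ramified maximal subfields of central
$K$-division algebras. For $K=\mQ$ it contains Sonn's theorem on
$\mQ$-admissibility.

We give a short proof by a single induction on the order of the group, carried
out directly over $K$. Kummer theory, weak approximation and one application of
the reciprocity law replace Poitou--Tate duality, Neukirch's embedding theorems
and Sonn's case-by-case constructions.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field and $G$ a finite group. By a {\it $G$-extension} we
mean a Galois extension $L/K$ with group $G$. It is {\it adequate} if $L$ embeds
as a maximal subfield in a finite dimensional central division algebra over $K$,
and $G$ is {\it $K$-admissible} if such an extension exists.

Schacher \cite{Sch} showed that a $\mQ$-admissible group has {\it metacyclic}
(that is, cyclic-by-cyclic) Sylow subgroups. The $\mQ$-admissibility conjecture
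asserts the converse, and its solvable case is a theorem of Sonn
(\cite{Son1}, \cite{CS}, \cite{Son2}). Over other number fields the roots of
unity impose a further condition, found by Liedahl \cite{Lie} in his study of
metacyclic groups. Put
$$\mM(m,n,i,t):=\langle x,y\mid x^m=y^i,\ y^n=1,\ x^{-1}yx=y^t\rangle,$$
and for $t$ prime to $n$ write $\sigma_{t,n}$ for the automorphism
$\zeta\mapsto\zeta^t$ of $\mQ(\mu_n)$. The purpose of this paper is to give a
simpler proof of the following theorem.

\begin{thm}[Neftin {\cite[Theorem 1.3]{Nef}}]\label{main.thm}
For a number field $K$ and a finite solvable group $G$, the following are
equivalent:
\begin{enumerate}
\item $K$ has a tamely ramified adequate $G$-extension;
\item for each prime $l$ dividing $|G|$, an $l$-Sylow subgroup of $G$ is
isomorphic to a group $\mM(m,n,i,t)$ for which $\sigma_{t,n}$ fixes
$K\cap\mQ(\mu_n)$.
\end{enumerate}
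\end{thm}

The difficulty is to construct a $G$-extension with prescribed completions. In
\cite{Nef} this is done over $\mQ$, and the result is then transferred to $K$.
That construction uses Neukirch's main theorem on solvable extensions
\cite{Neu2}, a refinement of \cite[Korollar 6.4]{Neu1} obtained from
Poitou--Tate duality, the structure theory of \cite{CS} and \cite{Son2}, and
modifications of Sonn's constructions for four families of $\{2,3\}$-groups.

Prescribed completions have since been obtained for wider classes of groups:
for iterated semidirect products of abelian groups by Demarche, Lucchini Arteche
and Neftin \cite{DLN}, and for supersolvable groups by Harpaz and Wittenberg
\cite{HW}. Neither class contains all the groups of Theorem~\ref{main.thm};
for instance, both miss $\SL_2(3)$. A recent preprint of Demeio \cite{Dem}
treats all solvable groups. Combined with \cite{LA} it yields
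Theorem~\ref{main.thm} as well, but it rests on a much deeper fibration theorem
for the Brauer--Manin obstruction.

We use none of these results. Our main observation is that a non-nilpotent
solvable group with metacyclic Sylow subgroups has a nontrivial normal subgroup
$A$ of one of two kinds (Proposition \ref{group.prop}). Either $A$ is abelian
and complemented, with very restricted local actions, or $A$ is the quaternion
group $Q_8$ and is complemented modulo its center. In the first case all the
local cohomology classes that we need come from Kummer theory, so weak
approximation makes them global. In the second case one auxiliary prime and the
reciprocity law suffice. Neither step depends on the roots of unity in $K$, so
there is no need to pass through $\mQ$.

Apart from basic Galois cohomology and finite group theory, we use Schacher's
criterion for adequacy, the structure of tame local Galois groups, Chebotarev's
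theorem (including the existence of primes in every ray class), and the
Albert--Brauer--Hasse--Noether theorem.

Several of the ideas have earlier sources. Proposition \ref{abelian.prop} is
essentially a special case of \cite[Corollary 2.3]{Nef}, for which we give a
proof without duality. Deriving statements of Grunwald--Wang type from weak
approximation goes back to Saltman \cite{Sal} and to Colliot-Th\'el\`ene and
Sansuc \cite{CTS}; Lemma \ref{local.lem} is a hands-on tame version of what the
theory of flasque tori gives for cyclic splitting fields. Disposing of a last
prime by reciprocity is a classical device, and Sonn \cite{Son2} also handles
quaternion kernels by congruence conditions and a local-global principle. Our
treatment of nilpotent groups follows the treatment of $2$-groups in \cite{Son1}
and \cite{Nef}. The reductions in Section \ref{adequate.sec} are those of
\cite{Lie} and \cite{Nef}.

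\section{Embedding problems with abelian and quaternion kernels}

\subsection{Setup}\label{setup.sec}
Primes of $K$ may be finite or infinite, and homomorphisms of profinite groups
are continuous. For each prime $\fp$ we regard the absolute Galois group
$G_{K_\fp}$ as a subgroup of $G_K$, and write $\psi_\fp$ for the restriction to
it of a homomorphism $\psi:G_K\ra G$.

Let $A$ be an abelian normal subgroup of $G$. A homomorphism $\psi$ into $G$
makes $A$ a module by conjugation. The homomorphisms congruent to $\psi$ modulo
$A$ are the products $\chi\cdot\psi$, where $\chi$ is a $1$-cocycle with values
in $A$, and cohomologous cocycles give conjugate homomorphisms.

Let $\fp$ be a finite prime and $q=q_\fp$ the order of its residue field. The
Galois group of the maximal tame extension of $K_\fp$ has the profinite
presentation
$$\langle\sigma,\tau\mid\sigma\tau\sigma^{-1}=\tau^q\rangle,$$
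where $\tau$ generates the inertia group and $\sigma$ lifts the Frobenius
\cite[Chp.~VII, \S5]{NSW}. For $e$ prime to $q$, the element $\tau$ fixes
$\mu_e$ and $\sigma$ raises its elements to the power $q$. If $\fp\nmid|G|$,
every homomorphism $G_{K_\fp}\ra G$ is tame. Such homomorphisms therefore
correspond, by $\sigma\mapsto x$ and $\tau\mapsto y$, to the {\it pairs} $(x,y)$
in $G$ with $xyx^{-1}=y^q$.

\subsection{Permutation modules}
For a finite $G_K$-set $X$, put $\mu_e[X]:=\mu_e\otimes\mZ[X]$.

\begin{lem}\label{kummer.lem}
Let $S$ be a finite set of primes of $K$.
\begin{enumerate}
\item The map $\HH^1(K,\mu_e[X])\ra\prod_{\fp\in S}\HH^1(K_\fp,\mu_e[X])$ is
surjective.
\item Assume that $X$ is transitive and unramified outside $S$, and that $S$
contains the infinite primes and the divisors of $e$. Then each element of the
product has a preimage that is ramified at no more than one prime outside $S$.
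\end{enumerate}
\end{lem}

\begin{proof}
Let $E$ be the \'etale $K$-algebra corresponding to $X$. By Shapiro's lemma and
Kummer theory, $\HH^1(F,\mu_e[X])$ is the quotient of $(E\otimes_KF)^\times$ by
its $e$-th powers, functorially in the field $F\supseteq K$. So (1) is weak
approximation in $E$.

In (2), $E$ is a field. Let $\alpha\in E^\times$ represent a preimage. Choose a
modulus $\mathfrak m$ of $E$, supported on the finite and real primes above $S$,
such that every $\beta\equiv1\pmod{\mathfrak m}$ is an $e$-th power at all
primes above $S$. The prime-to-$S$ part of the ideal $(\alpha)$ lies in the ray
class of some prime $\mathfrak Q$. Multiplying $\alpha$ by a suitable $\beta$,
we may thus assume that this part equals $\mathfrak Q$. If $\fp\notin S$ does
not lie below $\mathfrak Q$, then $\alpha$ is a unit at the primes above $\fp$.
It is then an $e$-th power in $E\otimes_KK_\fp^{\mathrm{ur}}$, so its class is
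unramified at $\fp$.
\end{proof}

\subsection{Abelian kernels}
Let $A$ be a finite $G_K$-module of exponent $e$. For a module $B$ killed by $e$
we write $B(-1):=\Hom(\mu_e,B)$; as an abelian group it is isomorphic to $B$.
Regarding $M:=A(-1)$ merely as a $G_K$-set, we obtain a map of $G_K$-modules
$$\mu_e[M]\ra A,\qquad \zeta\otimes[f]\mapsto f(\zeta).$$
Call a finite prime $\fp\nmid e$ {\it good for $A$} if $G_{K_\fp}$ acts tamely
on $A$, and one of $\sigma,\tau$ acts on $M$ as a power of the other. In
particular, a finite prime $\fp\nmid e$ at which $A$ is unramified is good.

\begin{lem}\label{local.lem}
If $\fp$ is good for $A$, then $\HH^1(K_\fp,\mu_e[M])\ra\HH^1(K_\fp,A)$ is
surjective.
\end{lem}

\begin{proof}
Let $B$ be a finite tame module killed by $e$, and $I$ the inertia group. The
quotient of the tame inertia group by its $e$-th powers is $\mu_e$, so
$\HH^1(I,B)=\Hom(\mu_e,B/(\tau-1)B)$. Since $\HH^2(\hat\mZ,B^\tau)=0$, inflation
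and restriction give an exact sequence, natural in $B$:
$$0\ra B^\tau/(\sigma-1)B^\tau\ra\HH^1(K_\fp,B)\ra
\bigl(B(-1)/(\tau-1)B(-1)\bigr)^\sigma\ra0.$$
It suffices to show that $\mu_e[M]\ra A$ is surjective on the two outer terms.

For the left term, fix a generator $\zeta$ of $\mu_e$. Each element of $A^\tau$
is $f(\zeta)$ for some $f\in M^\tau$, and $\zeta\otimes[f]$ is fixed by $\tau$.

On the right term the map is induced by $(\mZ/e)[M]\ra M$, $[f]\mapsto f$. Let
$f,g\in M$ satisfy $(\sigma-1)f=(\tau-1)g$. We need a preimage $\tilde f$ of $f$
such that $(\sigma-1)\tilde f$ lies in the image of $\tau-1$. If $\sigma$ acts
on $M$ as a power of $\tau$, take $\tilde f=[f]$. If $\tau$ acts as $\sigma^j$
with $j\geq1$, put $\nu=1+\sigma+\dots+\sigma^{j-1}$, so that $(\sigma-1)\nu$
acts as $\tau-1$ on both $M$ and $(\mZ/e)[M]$. Then $f-\nu g$ is fixed by
$\sigma$, and $\tilde f=[f-\nu g]+\nu[g]$ satisfies
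$(\sigma-1)\tilde f=(\tau-1)[g]$.
\end{proof}

\begin{prop}\label{abelian.prop}
Let $A$ be an abelian normal subgroup of $G$, let $\psi:G_K\ra G$ be a
homomorphism, and let $S$ be a finite set of primes. For $\fp\in S$ let
$\phi^{(\fp)}=\chi^{(\fp)}\cdot\psi_\fp$ be a homomorphism congruent to
$\psi_\fp$ modulo $A$. Assume that for each $\fp\in S$, either $\chi^{(\fp)}$ is
a coboundary or $\fp$ is good for $A$. Then there is a homomorphism
$\phi:G_K\ra G$ with $\phi_\fp$ conjugate to $\phi^{(\fp)}$ for all $\fp\in S$.
\end{prop}

\begin{proof}
The class of each $\chi^{(\fp)}$ lifts to $\HH^1(K_\fp,\mu_e[M])$, either
trivially or by Lemma \ref{local.lem}. By Lemma \ref{kummer.lem}(1) these lifts
come from one class in $\HH^1(K,\mu_e[M])$. Let $\chi$ represent its image in
$\HH^1(K,A)$, and take $\phi=\chi\cdot\psi$.
\end{proof}

\subsection{Quaternion kernels}
Let $A\cong Q_8$ be normal in $G$. Its center $Z=\{\pm1\}$ is central in $G$.

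\begin{defn}\label{quat.defn}
We call $G=AU$ a {\it quaternion decomposition} if $U$ is a subgroup with
$A\cap U=Z$ such that:
\begin{enumerate}
\item[(Q1)] $U$ permutes the three nontrivial elements of $A/Z$ transitively;
\item[(Q2)] if $y\in U$ has even order in $U/Z$, then $cyc^{-1}=-y$ for some
$c\in A$.
\end{enumerate}
\end{defn}

\begin{prop}\label{quat.prop}
Let $G=AU$ be a quaternion decomposition and $\psi:G_K\ra G/A$ an epimorphism.
Let $S$ be a finite set of primes containing the infinite primes and the
divisors of $|G|$, and for $\fp\in S$ let $\phi^{(\fp)}:G_{K_\fp}\ra G$ be a
lift of $\psi_\fp$. Then there is a homomorphism $\phi:G_K\ra G$ with $\phi_\fp$
conjugate to $\phi^{(\fp)}$ for all $\fp\in S$.
\end{prop}

\begin{proof}
Put $V=A/Z$. Then $G/Z=V\rtimes(U/Z)$, and we view $\psi$ as a map onto $U/Z$.

We first show that $\psi_\fp$ also lifts to $G$ when $\fp\notin S$. Choose
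$x,y\in U$ above $\psi_\fp(\sigma),\psi_\fp(\tau)$, so that $xyx^{-1}=\pm y^q$.
If $y$ has odd order in $U/Z$, we can choose $y$ itself of odd order. The sign
is then $+$, because $-y^q$ has even order. Otherwise, with $c$ as in (Q2),
replacing $x$ by $xc$ reverses the sign and does not change $x$ modulo $A$. In
both cases we get a pair defining a lift. We may therefore enlarge $S$ and
assume that $\psi$ is unramified outside $S$.

Next we solve the problem modulo $Z$. For $\fp\in S$, write the reduction of
$\phi^{(\fp)}$ as $\chi^{(\fp)}\cdot\psi_\fp$ with $\chi^{(\fp)}$ a cocycle in
$V$. The $G_K$-set $X=V\setminus\{0\}$ is transitive by (Q1). The natural map
$\mu_2[X]=\mF_2[X]\ra V$ splits, since it is an isomorphism on the submodule of
elements with coefficient sum zero. Hence Lemma \ref{kummer.lem}(2) provides a
prime $\fq$ and a cocycle $\chi:G_K\ra V$ which is unramified outside
$S\cup\{\fq\}$ and cohomologous to $\chi^{(\fp)}$ at each $\fp\in S$. The
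homomorphism $\bar\phi=\chi\cdot\psi:G_K\ra G/Z$ is then unramified outside
$S\cup\{\fq\}$, and at each $\fp\in S$ it is conjugate to the reduction of
$\phi^{(\fp)}$.

The obstruction to lifting $\bar\phi$ to $G$ lies in $\HH^2(K,Z)=\Br(K)[2]$. It
vanishes at the primes of $S$. It also vanishes wherever $\bar\phi$ is
unramified, since any lift of the image of Frobenius gives a local lift. By the
Albert--Brauer--Hasse--Noether theorem, a Brauer class is determined by its
local invariants, and these have sum zero. So the obstruction vanishes at $\fq$
too, and $\bar\phi$ has a lift $\phi$.

Finally, for $\fp\in S$ the map $\phi_\fp$ differs from a conjugate of
$\phi^{(\fp)}$ by a character $G_{K_\fp}\ra Z=\mu_2$. By Lemma
\ref{kummer.lem}(1) for a one-point set, these characters are restrictions of
one character of $G_K$. Multiplying $\phi$ by it completes the proof.
\end{proof}

\section{Tamely ramified adequate extensions}\label{adequate.sec}

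\subsection{Proof of Theorem \ref{main.thm}}
Adequacy can be read off from decomposition groups:

\begin{prop}[Schacher {\cite[Proposition 2.6]{Sch}}]\label{Sch.prop}
A $G$-extension of a number field $K$ is adequate if and only if, for each prime
$l$ dividing $|G|$, at least two primes of $K$ have a decomposition group that
contains an $l$-Sylow subgroup of $G$.
\end{prop}

The local conditions that we prescribe are modeled on the tame supporting sets
of \cite{Nef}.

\begin{defn}
{\it Tame data} for $G$ over $K$ consist, for each prime $l$ dividing $|G|$, of
generators $x_l,y_l$ of an $l$-Sylow subgroup of $G$ and a nonempty finite set
$S_l$ of finite primes of $K$ not dividing $|G|$. We require that the sets $S_l$
be pairwise disjoint and that
$$x_ly_lx_l^{-1}=y_l^{q_\fp}\quad\text{for all }\fp\in S_l.$$
For $\fp\in S_l$ we let $\phi^{(\fp)}:G_{K_\fp}\ra G$ be the homomorphism given
by the pair $(x_l,y_l)$.
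\end{defn}

\begin{thm}\label{data.thm}
Let $G$ be a finite solvable group equipped with tame data over $K$, and let $T$
be a finite set of primes disjoint from all the $S_l$. Then there is an
epimorphism $\phi:G_K\ra G$ such that $\phi_\fp$ is conjugate to $\phi^{(\fp)}$
for $\fp\in\bigcup_lS_l$ and trivial for $\fp\in T$.
\end{thm}

We prove this in Section \ref{proof.sec}. The main theorem follows from it
directly.

\begin{proof}[Proof of Theorem \ref{main.thm}]
$(1)\Rightarrow(2)$. Let $L/K$ be as in (1). By Proposition \ref{Sch.prop}, an
$l$-Sylow subgroup $P$ lies in $\Gal(L_{\mathfrak P}/K_\fp)$ for some primes
$\mathfrak P\mid\fp$. If $\fp$ is infinite, $P$ is cyclic and we can take $n=1$.
Otherwise $P$ is the Galois group of the tame extension $L_{\mathfrak P}/F$,
where $F$ is its fixed field. Let $t$ be the order of the residue field of $F$,
and let $x,y\in P$ be the images of the tame generators $\sigma^{-1},\tau$ over
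$F$. Then $x^{-1}yx=y^t$, and the order $n$ of $y$ is prime to $t$. With
$m=[P:\langle y\rangle]$ and $x^m=y^i$, we get $P\cong\mM(m,n,i,t)$. As $t$ is a
power of $q_\fp$, the automorphism $\sigma_{t,n}$ is the restriction of a power
of the Frobenius of $\fp$ in $K(\mu_n)/K$. Hence it fixes $K\cap\mQ(\mu_n)$.

$(2)\Rightarrow(1)$. For each $l$ take a presentation as in (2), and put
$x_l=x^{-1}$ and $y_l=y$. By assumption $\sigma_{t,n}$ extends to an element of
$\Gal(K(\mu_n)/K)$. By Chebotarev's theorem this element is the Frobenius of
infinitely many primes $\fp$, and these satisfy $q_\fp\equiv t\pmod n$. We can
therefore choose tame data with $|S_l|=2$ for all $l$. Apply Theorem
\ref{data.thm} with $T$ consisting of the infinite primes and the divisors of
$|G|$, and let $L$ be the fixed field of $\ker\phi$. The $G$-extension $L/K$ is
tamely ramified because the primes of $T$ split completely in it, and it is
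adequate by Proposition \ref{Sch.prop}.
\end{proof}

\subsection{Consequences}
For $K=\mQ$, condition (2) says only that the Sylow subgroups are metacyclic. So
we also obtain a new proof of Sonn's theorem. The case $K=\mQ$ of Theorem
\ref{data.thm} contains its refinement \cite[Theorem 3.3]{Nef}, and we recover
\cite[Corollary 3.6]{Nef} as well:

\begin{cor}
If $K$ and $G$ satisfy the conditions of Theorem \ref{main.thm}, then a single
central $K$-division algebra contains infinitely many linearly disjoint
$G$-extensions of $K$ as maximal subfields.
\end{cor}

\begin{proof}
Fix tame data with $|S_l|=2$, and let $d_l$ be the $l$-part of $|G|$. Let $D$ be
the division algebra with invariants $1/d_l$ and $-1/d_l$ at the two primes of
$S_l$, for each $l$, and $0$ elsewhere. It has index $|G|$ and is split by every
field $L$ given by Theorem \ref{data.thm}, so each such $L$ is a maximal
subfield of $D$. Let $N$ be the compositum of finitely many of these fields.
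Choose $T$ so that the Frobenius elements of its primes meet every conjugacy
class of $\Gal(N/K)$. The resulting field $L$ satisfies $L\cap N=K$, and we can
continue indefinitely.
\end{proof}

\section{Proof of Theorem \ref{data.thm}}\label{proof.sec}

The induction rests on the following statement about groups, which is proved in
Sections \ref{coprime.sec} and \ref{group.sec}.

\begin{prop}\label{group.prop}
Let $G$ be a finite solvable group with metacyclic Sylow subgroups, and assume
that $G$ is not nilpotent. Then for some prime $l$ there are a normal
$l$-subgroup $A\neq1$ and a subgroup $U$ for which one of the following holds:
\begin{enumerate}
\item[\rm(a)] $A$ is abelian, $G=A\rtimes U$, and either $A$ is a Sylow subgroup
of $G$ or the $l$-subgroups of $\Aut(A)$ are cyclic;
\item[\rm(b)] $G=AU$ is a quaternion decomposition.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{data.thm}]
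We use induction on $|G|$. Enlarge $T$ so that it contains the infinite primes
and the divisors of $|G|$. Put $\phi^{(\fp)}=1$ for $\fp\in T$, and
$S=T\cup\bigcup_lS_l$. It is enough to find a homomorphism $\phi$ with
$\phi_\fp$ conjugate to $\phi^{(\fp)}$ for all $\fp\in S$. Indeed, its image
contains a Sylow subgroup for every prime, and so equals $G$.

Suppose first that $G$ is nilpotent. Then $C=\prod_l\langle x_l\rangle$ and
$Y=\prod_l\langle y_l\rangle$ are cyclic, and $Y$ is normal. Apply Proposition
\ref{abelian.prop} to the trivial homomorphism $G_K\ra C$, with $A=C$. It gives
$\psi:G_K\ra C$ such that $\psi_\fp$ is trivial for $\fp\in T$ and is given by
the pair $(x_l,1)$ for $\fp\in S_l$. Now $\psi_\fp\equiv\phi^{(\fp)}$ modulo $Y$
for all $\fp\in S$, and a second application, with $A=Y$, gives $\phi$. Both
times the cocycles at $T$ are trivial, and the primes of the sets $S_l$ are good
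because the module is unramified there.

Suppose now that $G$ is not nilpotent. Its Sylow subgroups are metacyclic, since
$x_l$ normalizes $\langle y_l\rangle$, so we may take $l,A,U$ as in Proposition
\ref{group.prop}. The tame data induce tame data for $G/A$; if $l\nmid|G/A|$,
we count $S_l$ as part of $T$ for this purpose. By induction there is an
epimorphism $\psi:G_K\ra G/A$ such that, after conjugating each $\phi^{(\fp)}$
suitably, $\phi^{(\fp)}$ lifts $\psi_\fp$ for all $\fp\in S$. In case (b),
Proposition \ref{quat.prop} finishes the proof.

In case (a), view $\psi$ as a map onto $U$ and write
$\phi^{(\fp)}=\chi^{(\fp)}\cdot\psi_\fp$. We check the hypothesis of Proposition
\ref{abelian.prop}. If $\fp\in S\setminus S_l$, then $\chi^{(\fp)}$ is inflated
from the image of $\phi^{(\fp)}$. This group has order prime to $l$, so
$\chi^{(\fp)}$ is a coboundary.

Let $\fp\in S_l$, and let $(x,y)$ be the pair of $\phi^{(\fp)}$. If $y\in A$,
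then $A$ is unramified at $\fp$, so $\fp$ is good. If $y\notin A$, then $A$ is
not a Sylow subgroup, so the $l$-subgroups of $\Aut(A)$ are cyclic. Moreover,
the $l$-element $x$ conjugates the nontrivial $l$-element $y$ to $y^{q_\fp}$,
which forces $q_\fp\equiv1\pmod l$. Thus $G_{K_\fp}$ acts through $l$-groups on
both $A$ and $\mu_e$, where $e$ is the exponent of $A$. It therefore acts on
$A(-1)$ through a cyclic $l$-group. Of any two elements of such a group, one is
a power of the other, so $\fp$ is good. Proposition \ref{abelian.prop} now gives
$\phi$.
\end{proof}

\subsection{Coprime actions on metacyclic groups}\label{coprime.sec}
We write $A'$ for the commutator subgroup of $A$ and $\Phi(A)$ for its Frattini
subgroup. Subgroups and quotients of metacyclic groups are metacyclic. Coprime
automorphisms of metacyclic groups are well understood, and we claim no novelty
for the next lemma.

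\begin{lem}\label{coprime.lem}
Let $A\neq1$ be a metacyclic $l$-group, and let a group $R$ of order prime to
$l$ act on $A$ with $[A,R]=A$. Then $A$ is abelian or isomorphic to $Q_8$, and
$C_A(R)=A'$. If $l=2$, then $A/\Phi(A)$ has order $4$ and $R$ permutes its
nontrivial elements transitively.
\end{lem}

\begin{proof}
The $\mF_l[R]$-module $V=A/\Phi(A)$ has dimension at most $2$ and equals
$[V,R]$. By Maschke's theorem it has no trivial composition factor. As
$\GL_2(\mF_2)\cong S_3$, the last assertion follows. If $A$ is abelian, then
$A=[A,R]\times C_A(R)$ by coprimality, so $C_A(R)=1$.

Let $A$ be nonabelian, so that $\dim V=2$. Choose a normal subgroup
$\langle b\rangle$ with cyclic quotient. Then $b\notin\Phi(A)$, so
$A'=\langle b^k\rangle$ where $k>1$ is a power of $l$.

Suppose that $k>2$, and put $\bar A=A/(A')^l$. The group $\bar A'$ is central of
order $l$, and the commutator identifies it with the $R$-module $\bigwedge^2V$.
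In $\bar A$ we have
$$(gh)^k=g^kh^k[h,g]^{k(k-1)/2}=g^kh^k,$$
so $g\mapsto g^k$ is an $R$-equivariant endomorphism of $\bar A$. It kills
$\bar A'$, and its image contains $\bar A'$. Hence $\bigwedge^2V$ is a
composition factor of $A/A'$. The successive quotients of the filtration of
$A/A'$ by $l$-th powers are quotients of $V$, so $\bigwedge^2V$ is a composition
factor of $V$. Taking determinants shows that the other composition factor of
$V$ is trivial, a contradiction.

Thus $k=l=2$, and $A$ is generated by $b$ and an $R$-conjugate $b_1$ of $b$.
Each of $b^2$ and $b_1^2$ generates $A'$. So $A'$ is central and is generated by
$[b,b_1]$, and $[b,b_1]^2=[b^2,b_1]=1$. It follows that $b^2=b_1^2=[b,b_1]$ has
order $2$, that is, $A\cong Q_8$. Finally $C_A(R)=A'$, since $R$ fixes $A'$
pointwise and fixes no nontrivial element of $V=A/A'$.
\end{proof}

\subsection{Non-nilpotent groups}\label{group.sec}

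\begin{proof}[Proof of Proposition \ref{group.prop}]
Let $N$ be minimal among the non-nilpotent normal subgroups of $G$, and let
$N/N_0$ be a chief factor of $G$. Then $N_0$ is nilpotent and $N/N_0$ is an
$r$-group for some prime $r$. So $N=O\rtimes R$, where $R$ is an $r$-Sylow
subgroup of $N$, and $O\neq1$ is the prime-to-$r$ part of $N_0$. The subgroup
$[O,R]R$ is generated by the $r$-Sylow subgroups of $N$, so it is normal in $G$.
If it were proper in $N$ it would be nilpotent; then $R$ would be normal in $N$,
and $N=O\times R$ would be nilpotent. Hence $[O,R]=O$.

Write $O=A\times B$, where $A\neq1$ is the $l$-Sylow subgroup of $O$ for some
prime $l$. Both factors are normal in $G$, and $[A,R]=A$, so Lemma
\ref{coprime.lem} applies. Put $U=B\,N_G(R)$. The Frattini argument gives
$G=O\,N_G(R)=AU$. Also $O\cap U=B\,C_O(R)$, so
$$A\cap U=C_A(R)=A'.$$
If $A$ is cyclic, then $l$ is odd by the lemma, so $\Aut(A)$ is cyclic and (a)
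holds.

From now on $A$ is noncyclic. Then $V=A/\Phi(A)$ is isomorphic to $(\mZ/l)^2$,
and $G/\Phi(A)\cong V\rtimes(U/A')$. Since $(\mZ/l)^3$ is not metacyclic,
\begin{equation}\label{faithful.equ}
\text{no element of order $l$ in $U/A'$ acts trivially on $V$.}
\end{equation}

Suppose that $A\cong Q_8$. Condition (Q1) holds because $R\subseteq U$. Since
$B$ centralizes $A$, the image of $U$ in $\Aut(A)\cong S_4$ normalizes the image
of $R$, which has order $3$. The image of $U$ therefore lies in a copy of $S_3$.
Let $y\in U$ have even order in $U/A'$. By (\ref{faithful.equ}) it acts on $V$
with even order, and so it acts on $A$ with order $2$. Choose $a\in A$ whose
class in $V$ is moved by $y$, and put $a_1=yay^{-1}$. Then $y$ interchanges $a$
and $a_1$, so it conjugates $c=aa_1$ to $a_1a=-c$. Equivalently, $cyc^{-1}=-y$.
This is (Q2), and (b) holds.

Suppose finally that $A$ is abelian, so that $G=A\rtimes U$. Let $P$ be an
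$l$-Sylow subgroup of $G$. If $P=A$, then (a) holds. Otherwise, by
(\ref{faithful.equ}), $P\cap U$ maps isomorphically onto a subgroup of order $l$
of $\GL_2(\mF_l)$. So $P/\Phi(A)$ is the group of unitriangular $3\times3$
matrices over $\mF_l$. For odd $l$ this group has order $l^3$ and exponent $l$,
and is not metacyclic. Hence $l=2$ and $P/\Phi(A)$ is dihedral of order $8$.

Let $\langle y\rangle$ be normal in $P$ with cyclic quotient. The image of $y$
in this dihedral group has order $4$, and is inverted by the noncentral elements
of $V$. Thus $y^2\in A\setminus\Phi(A)$, and $aya^{-1}=y^t$ for some $a\in A$
and some $t\equiv3\pmod4$. As $a$ commutes with $y^2$, we have $y^{2(t-1)}=1$,
whence $y^4=1$. By the lemma, the $R$-conjugates of the involution $y^2$
generate $A$. So $A\cong(\mZ/2)^2$ and $\Aut(A)\cong S_3$, and (a) holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CS} D. Chillag and J. Sonn, {\it Sylow-metacyclic groups and
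$\mQ$-admissibility}, Israel J. Math. {\bf 40} (1981), 307--323.

\bibitem{CTS} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, {\it Principal
homogeneous spaces under flasque tori: applications}, J. Algebra {\bf 106}
(1987), 148--205.

\bibitem{DLN} C. Demarche, G. Lucchini Arteche and D. Neftin, {\it The Grunwald
problem and approximation properties for homogeneous spaces}, Ann. Inst. Fourier
{\bf 67} (2017), 1009--1033.

\bibitem{Dem} J. L. Demeio, {\it Solvable descent and the Grunwald problem for
solvable groups}, preprint (2026), arXiv:2604.18099.

\bibitem{HW} Y. Harpaz and O. Wittenberg, {\it Z\'ero-cycles sur les espaces
homog\`enes et probl\`eme de Galois inverse}, J. Amer. Math. Soc. {\bf 33}
(2020), 775--805.

\bibitem{Lie} S. Liedahl, {\it Presentations of metacyclic $p$-groups with
applications to $K$-admissibility questions}, J. Algebra {\bf 169} (1994),
965--983.

\bibitem{LA} G. Lucchini Arteche, {\it The unramified Brauer group of
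homogeneous spaces with finite stabilizer}, Trans. Amer. Math. Soc. {\bf 372}
(2019), 5393--5408.

\bibitem{Nef} D. Neftin, {\it Tamely ramified subfields of division algebras},
J. Algebra {\bf 378} (2013), 184--195; arXiv:0904.3772.

\bibitem{Neu1} J. Neukirch, {\it \"Uber das Einbettungsproblem der algebraischen
Zahlentheorie}, Invent. Math. {\bf 21} (1973), 59--116.

\bibitem{Neu2} J. Neukirch, {\it On solvable number fields}, Invent. Math.
{\bf 53} (1979), 135--164.

\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, {\it Cohomology of number
fields}, 2nd ed., Springer, Berlin, 2008.

\bibitem{Sal} D. J. Saltman, {\it Generic Galois extensions and problems in
field theory}, Adv. Math. {\bf 43} (1982), 250--283.

\bibitem{Sch} M. Schacher, {\it Subfields of division rings, I}, J. Algebra
{\bf 9} (1968), 451--477.

\bibitem{Son1} J. Sonn, {\it Rational division algebras as solvable crossed
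products}, Israel J. Math. {\bf 37} (1980), 246--250.

\bibitem{Son2} J. Sonn, {\it $\mQ$-admissibility of solvable groups}, J. Algebra
{\bf 84} (1983), 411--419.

\end{thebibliography}

\end{document}
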